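\documentclass[a4paper,10pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage{fullpage}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Ombar}{\overline{\Om}}
\newcommand{\na}{\nabla}
\newcommand{\avg}{\fint_\Om}
\newcommand{\Tmax}{T_{max}}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Chemotaxis can prevent thresholds on population density: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lankeit's theorem that, for $\mu\in(0,1)$ and suitably large radial initial data, solutions of the Neumann problem for
\begin{align*}
 u_t&=\eps\Delta u-\na\cdot(u\na v)+\kappa u-\mu u^2,\\
 0&=\Delta v-v+u
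\end{align*}
in a ball of $\R^n$ exceed any prescribed level within a fixed time if $\eps$ is small. The proof consists of two testing procedures at fixed $\eps>0$ and needs neither the hyperbolic-elliptic limit problem nor compactness. It also weakens the condition on the data and makes the time and the smallness of $\eps$ explicit.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In the model of Keller and Segel \cite{KS}, cells of density $u$ diffuse and move up the gradient of a signal of concentration $v$, which they produce themselves. Its best known feature is that this feedback can cause blow-up in finite time \cite{JL,Nagai}. If the signal diffuses quickly and the cells also reproduce and die according to a logistic law, one arrives at
\begin{align}
\label{eq:system}
 u_t&=\eps\Delta u-\na\cdot(u\na v)+\kappa u-\mu u^2,\\
 0&=\Delta v-v+u,\notag\\
 \partial_\nu u|_{\partial\Om}&=\partial_\nu v|_{\partial\Om}=0,\qquad u(\cdot,0)=u_0.\notag
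\end{align}
The death term works against aggregation: for $\mu>\frac{n-2}{n}$, and so for every $\mu>0$ if $n\le2$, solutions are global and bounded \cite{TW}.

Such bounds may depend on $\eps$, however. Winkler \cite{W14} discovered that for $n=1$ and $\mu<1$ a slowly diffusing population can become arbitrarily dense, and Lankeit \cite{L} extended this to radial solutions in every dimension. In the statement of his result, \emph{compatible} means that $u_0\in C^1(\Ombar)$ and $\partial_\nu u_0|_{\partial\Om}=0$, and $\Tmax$ is the maximal existence time of the classical solution of \eqref{eq:system}.

\begin{theorem}[{\cite[Theorem 1]{L}}]
\label{thm:lankeit}
Let $\Om\subset\R^n$ be a ball, $\kappa\ge0$, $\mu\in(0,1)$ and $p>\frac1{1-\mu}$. There is $C(p)>0$ such that for every $q>n$ and every nonnegative, radial and compatible $u_0\in W^{1,q}(\Om)$ with
\[
 \|u_0\|_{L^p(\Om)}>C(p)\max\Big\{\frac1{|\Om|}\int_\Om u_0,\ \frac\kappa\mu\Big\}
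\]
there exists $T>0$ with the following property:
\begin{equation}
\label{eq:P}
\begin{minipage}{0.85\textwidth}
For each $M>0$ there is $\eps_0(M)>0$ such that, for all $\eps\in(0,\eps_0(M))$, the solution of \eqref{eq:system} satisfies $u(x_\eps,t_\eps)>M$ at some $x_\eps\in\Om$ and $t_\eps\in(0,\min\{T,\Tmax\})$.
\end{minipage}
\end{equation}
\end{theorem}

The proofs in \cite{W14,L} pass through the hyperbolic-elliptic problem obtained for $\eps=0$. They establish existence, uniqueness and an extensibility criterion for its generalized solutions, show that these blow up, and return to $\eps>0$ by compactness. Kang and Stevens \cite{KSt} obtained blow-up for the limit problem in convex domains without symmetry; see also \cite{B}. The passage through a limit problem has since been used for indirect signal production \cite{X} and for signal-dependent motility \cite{H}. For the fully parabolic system with $n\geq3$, an energy method produces large densities from data that may depend on the level to be exceeded \cite{W17}.

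We show that Theorem \ref{thm:lankeit} can be proved without the limit problem. In fact we obtain the following stronger statement, in which only the height of $u_0$ is compared with its mean, and $\kappa$ plays no role.

\begin{theorem}
\label{thm:main}
Let $\Om=B_R(0)\subset\R^n$, $n\ge1$, $\kappa\ge0$ and $\mu\in(0,1)$. Suppose that $u_0\in C(\Ombar)\cap W^{1,2}(\Om)$ is nonnegative and radial with
\[
 \|u_0\|_{L^\infty(\Om)}>\frac{C}{|\Om|}\int_\Om u_0,\qquad\text{where}\quad C:=\Big(\frac{4(1+2R^2)}{1-\mu}\Big)^{2n}.
\]
Then \eqref{eq:P} holds with $T=\dfrac{8}{(1-\mu)\|u_0\|_{L^\infty(\Om)}}$.
\end{theorem}

The idea is as follows. For large $p$, only the dissipation $\eps\int_\Om u^{p-2}|\na u|^2$ can keep the $L^p$-norm of $u$ from growing like a solution of $y'=ay^2$. If $u\le M$ up to time $T$, then testing with $-\Delta u$ bounds $\int_\Om|\na u|^2$ independently of $\eps$. The dissipation is then of order $\eps$, and the norm has to explode by time $T$, which is absurd.

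Several ingredients come from the earlier work. The $L^p$ identity, and the control of $v$ by a high norm of $u$ together with the mass, are the mechanism of Winkler's blow-up proof for $\eps=0$ \cite[Lemmata 2.2 and 4.8]{W14}. That the radial formula for $v_r$ lets $\|u\|_{L^\infty}$ control $\na u$ uniformly in $\eps$ is Lankeit's observation \cite[Sections 3.3 and 3.5]{L}. He estimates $\na u$ in $L^q$, $q>n$, in order to construct the limit solution. Our contribution is to use a gradient bound only to make the dissipation small, much as an enstrophy bound excludes anomalous dissipation in planar fluids. For this the elementary case $q=2$ suffices in every dimension.

Section \ref{sec:elliptic} contains one lemma on the second equation, Section \ref{sec:parabolic} the two testing procedures, and Section \ref{sec:proof} the proofs of both theorems. Throughout, $\Om=B_R(0)$, $r=|x|$, $\kappa\geq0$ and $\mu\in(0,1)$. We write $\fint$ for mean values and use the normalized norms
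\[
 \|w\|_p:=\Big(\avg|w|^p\Big)^{1/p},
\]
which are nondecreasing in $p$ and tend to $\|w\|_\infty:=\|w\|_{L^\infty(\Om)}$ as $p\to\infty$.

\section{Preliminaries: The equation for the signal}
\label{sec:elliptic}

Radial symmetry is needed only in the following lemma, where $|D^2v|$ denotes the operator norm of the Hessian.

\begin{lemma}
\label{lem:v}
Let $u\in C(\Ombar)$ be nonnegative and let $v\in C^2(\Ombar)$ be a radial solution of $-\Delta v+v=u$ with $\partial_\nu v|_{\partial\Om}=0$.
\begin{itemize}
 \item[(i)] If $u\le M$, then $0\le v\le M$, $|\na v|\le MR$ and $|D^2v|\le2M$.
 \item[(ii)] For all $p\ge2n$ we have $\|v\|_\infty\le(1+2R^2)\,\|u\|_1^{\frac1{2n}}\|u\|_p^{1-\frac1{2n}}$.
\end{itemize}
\end{lemma}

\begin{proof}
The maximum principle gives $0\le v\le\|u\|_\infty$, and the divergence theorem on $B_r$ gives
\begin{equation}
\label{eq:vr}
 v_r(r)=\frac rn\fint_{B_r}(v-u),\qquad 0<r\le R.
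\end{equation}

(i) Since $|v-u|\le M$, we have $|v_r|\le\frac{Mr}n$. Each eigenvalue of $D^2v$ equals $\frac{v_r}r$ or $v_{rr}=v-u-(n-1)\frac{v_r}r$, and thus has modulus at most $2M$.

(ii) Testing with $v^{n-1}$ yields $\avg v^n\le\avg uv^{n-1}$, so that $\min v\le\|v\|_n\le\|u\|_n$. By \eqref{eq:vr} and H\"older's inequality,
\[
 |v_r|\le r\Big(\fint_{B_r}|v-u|^n\Big)^{1/n}\le R\,\|v-u\|_n\le2R\,\|u\|_n .
\]
Hence $\|v\|_\infty\le(1+2R^2)\|u\|_n$. Finally, $\|u\|_n^{2n}\le\|u\|_1\|u\|_{2n-1}^{2n-1}\le\|u\|_1\|u\|_p^{2n-1}$ by the Cauchy--Schwarz inequality.
\end{proof}

\section{The parabolic-elliptic system}
\label{sec:parabolic}

\subsection{Existence}

Both theorems refer to the solution provided by the standard local theory for fixed $\eps>0$ (see \cite{TW}). For nonnegative $u_0\in C(\Ombar)$ there are $\Tmax\in(0,\infty]$ and a unique classical solution of \eqref{eq:system} with
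\[
 0\le u\in C(\Ombar\times[0,\Tmax))\cap C^{2,1}(\Ombar\times(0,\Tmax)),\qquad 0\le v\in C^{2,0}(\Ombar\times(0,\Tmax)),
\]
such that
\begin{equation}
\label{eq:ext}
 \Tmax=\infty\qquad\text{or}\qquad\limsup_{t\nearrow\Tmax}\|u(t)\|_\infty=\infty.
\end{equation}
This is the only result on chemotaxis systems that we use. From now on $u_0\in C(\Ombar)\cap W^{1,2}(\Om)$ is nonnegative and radial, and $(u,v)$ is this solution. By uniqueness it is radial, too.

\subsection{$L^p$-norms}

We begin with the usual testing procedure and keep all the terms it produces.

\begin{lemma}
\label{lem:Lp}
On $(0,\Tmax)$ we have $\|u(t)\|_1\le e^{\kappa t}\|u_0\|_1$ and, for $p\ge2$,
\begin{equation}
\label{eq:Lp}
 \frac1p\ddt\avg u^p=\Big(1-\mu-\frac1p\Big)\avg u^{p+1}+\avg\Big(\kappa-\frac{p-1}p\,v\Big)u^p-(p-1)\,\eps\avg u^{p-2}|\na u|^2.
\end{equation}
\end{lemma}

\begin{proof}
Integrating the first equation shows $\ddt\avg u\le\kappa\avg u$. For \eqref{eq:Lp}, test it with $u^{p-1}$ and note that
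\[
 -\avg u^{p-1}\na\cdot(u\na v)=\frac{p-1}p\avg\na u^p\cdot\na v=\frac{p-1}p\avg u^p(u-v).\qedhere
\]
\end{proof}

\subsection{The gradient estimate}

The last integral in \eqref{eq:Lp} is controlled by the next lemma, whose bound does not involve $\eps$.

\begin{lemma}
\label{lem:grad}
Let $T\in(0,\Tmax)$ and suppose that $u\le M$ in $\Om\times(0,T)$. Then
\[
 \avg|\na u(t)|^2\le L(M):=\big(\|\na u_0\|_2^2+M^2R^2\big)\,e^{(10M+2\kappa)T}\qquad\text{for all }t\in(0,T).
\]
\end{lemma}

\begin{proof}
By the second equation, the first one can be written as
\begin{equation}
\label{eq:nondiv}
 u_t=\eps\Delta u-\na u\cdot\na v+g,\qquad g:=u\big(\kappa-v+(1-\mu)u\big).
\end{equation}
Let $E(t):=\avg|\na u(t)|^2$. Since $E(t)-E(s)=-\avg(u(t)-u(s))\,\Delta(u(t)+u(s))$ for $s,t\in(0,T)$, the function $E$ is differentiable there, with
\[
 \frac12E'=-\avg u_t\Delta u=-\eps\avg|\Delta u|^2+\avg(\na u\cdot\na v)\Delta u+\avg\na g\cdot\na u .
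\]
We discard the first term. In the second we integrate by parts twice, using $\partial_\nu u=0$ and then $\partial_\nu v=0$, and apply Lemma \ref{lem:v}(i):
\begin{align*}
 \avg(\na u\cdot\na v)\Delta u&=-\avg\na u\cdot D^2v\,\na u-\frac12\avg\na v\cdot\na|\na u|^2\\
 &=-\avg\na u\cdot D^2v\,\na u+\frac12\avg(v-u)|\na u|^2\ \le\ \frac52ME.
\end{align*}
For the third, Lemma \ref{lem:v}(i) and Young's inequality give
\[
 \na g\cdot\na u=\big(\kappa-v+2(1-\mu)u\big)|\na u|^2-u\na v\cdot\na u\le\Big(\kappa+\frac52M\Big)|\na u|^2+\frac12M^3R^2.
\]
Altogether $E'\le(10M+2\kappa)(E+M^2R^2)$ on $(0,T)$. This integrates to the claim, provided that $E$ is continuous at $t=0$.

That continuity is a standard property of the heat equation; we recall the reason. By \eqref{eq:Lp} with $p=2$ we have $\int_0^TE<\infty$, so $f:=g-\na u\cdot\na v$ belongs to $L^2(\Om\times(0,T))$. The coefficients of $u$ and $f$ in an orthonormal basis of Neumann eigenfunctions of $-\Delta$, with eigenvalues $\lambda_k$, satisfy $u_k'=-\eps\lambda_ku_k+f_k$. Hence $\lambda_ku_k^2(t)\le2\lambda_ku_k^2(0)+\frac1\eps\int_0^Tf_k^2$. These bounds are summable because $u_0\in W^{1,2}(\Om)$, so the series $E=\sum_k\lambda_ku_k^2$ of continuous functions converges uniformly on $[0,T]$.
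\end{proof}

\section{Exceeding every threshold}
\label{sec:proof}

It remains to insert Lemmata \ref{lem:v}(ii) and \ref{lem:grad} into \eqref{eq:Lp}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $a:=\frac{1-\mu}4$ and $m:=C\|u_0\|_1$. Then $0<m<\|u_0\|_\infty$ and $aT=2/\|u_0\|_\infty$. Fix $p\ge\max\{2n,\frac1a\}$ so large that
\[
 \|u_0\|_p>\max\Big\{m,\ \frac12\|u_0\|_\infty\Big\}.
\]
Given $M>0$, take $L(M)$ from Lemma \ref{lem:grad} and set
\begin{equation}
\label{eq:eps0}
 \eps_0(M):=\frac{a\,m^{p+1}}{p\,M^{p-2}L(M)}.
\end{equation}
Suppose that $u\le M$ in $\Om\times(0,\min\{T,\Tmax\})$ for some $\eps\in(0,\eps_0(M))$. Then $\Tmax>T$ by \eqref{eq:ext}, and $y(t):=\|u(t)\|_p$ is continuous on $[0,T]$.

Consider a time $t\in(0,T)$ at which
\begin{equation}
\label{eq:large}
 y(t)>me^{\kappa t}.
\end{equation}
At this time $\|u\|_1\le y/C$ by Lemma \ref{lem:Lp}, so Lemma \ref{lem:v}(ii) and the choice of $C$ give $\|v\|_\infty\le ay$. By Lemma \ref{lem:grad} and \eqref{eq:eps0},
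\[
 (p-1)\,\eps\avg u^{p-2}|\na u|^2\le am^{p+1}\le ay^{p+1}.
\]
As $1-\mu-\frac1p\ge3a$ and $\avg u^{p+1}\ge y^{p+1}$, identity \eqref{eq:Lp} yields $y^{p-1}y'\ge3ay^{p+1}+(\kappa-ay)y^p-ay^{p+1}$, that is,
\begin{equation}
\label{eq:ode}
 y'\ge\kappa y+ay^2.
\end{equation}

Now \eqref{eq:large} holds at $t=0$, and by \eqref{eq:ode} the function $e^{-\kappa t}y(t)$ increases as long as it holds. Therefore \eqref{eq:large} holds on $[0,T]$ and \eqref{eq:ode} on $(0,T)$. In particular $(1/y)'\le-a$, which leads to the contradiction
\[
 0<\frac1{y(T)}\le\frac1{\|u_0\|_p}-aT<\frac2{\|u_0\|_\infty}-aT=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lankeit}]
Take $C(p):=C|\Om|^{1/p}$. Compatible data lie in $C(\Ombar)\cap W^{1,2}(\Om)$, and the hypothesis gives
\[
 \|u_0\|_{L^\infty(\Om)}\ge|\Om|^{-1/p}\|u_0\|_{L^p(\Om)}>\frac C{|\Om|}\int_\Om u_0.
\]
So Theorem \ref{thm:main} applies.
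\end{proof}

\begin{remark}
By \eqref{eq:eps0} there is $c>0$, depending on $u_0$, $\Om$, $\kappa$ and $\mu$, such that $\eps_0(M)\ge ce^{-11TM}$ for all $M>0$. Under the assumptions of Theorem \ref{thm:main} we thus also obtain a rate:
\[
 \sup_{0<t<\min\{T,\Tmax\}}\|u(t)\|_\infty\ge\frac1{11T}\ln\frac c\eps\qquad\text{for all }\eps\in(0,c).
\]
\end{remark}

\begin{remark}
For $\kappa=0$ the time $T$ in Theorem \ref{thm:main} is optimal up to the factor $8$. Indeed, comparing \eqref{eq:nondiv} with $z'=(1-\mu)z^2$, $z(0)=\|u_0\|_\infty$, bounds $u$ uniformly in $\eps$ up to any time smaller than $\big((1-\mu)\|u_0\|_\infty\big)^{-1}$.
\end{remark}

\end{document}
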